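\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cspn}{\overline{span}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dom}{dom}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathcal{R}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\N}{\mathcal{N}}
\newcommand*{\I}{\mathcal{I}}
\newcommand*{\K}{\mathcal{K}}
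\newcommand*{\Ls}{\mathcal{L}}
\newcommand*{\La}{\Lambda}
\newcommand*{\f}{\varphi}
\newcommand*{\co}{\gamma}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\si}{\mathrm{si}}
\newcommand*{\red}{\mathrm{r}}
\newcommand*{\Gc}{\widehat{\G}^{\,\mathrm{c}}}
\newcommand*{\dhalf}{\delta^{1/2}}
\newcommand*{\ket}[1]{\lvert#1\rangle}
\newcommand*{\bra}[1]{\langle#1\rvert}
\newcommand*{\braket}[2]{\langle#1\,|\,#2\rangle}
\newcommand*{\kket}[1]{{\lvert#1\rangle\!\rangle}}
\newcommand*{\bbra}[1]{{\langle\!\langle#1\rvert}}
\newcommand*{\bbraket}[2]{\langle\!\langle#1\,|\,#2\rangle\!\rangle}

\begin{document}
\title[Continuously square-integrable Hilbert modules]{A short proof of the correspondence theorem for continuously square-integrable coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss has shown that the Hilbert modules over a reduced crossed product by a locally compact quantum group correspond to equivariant Hilbert modules with a dense, slice-complete, relatively continuous subspace. We give a short proof. It describes square-integrability by one linear equation, dual to the GNS map, and it parametrizes the convolution algebra in the definition of completeness by a single bounded function of the modular element. Neither the dual Haar weight nor any Tomita algebra is needed. We also correct a left--right convention in the definition of that convolution algebra.
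\end{abstract}
\maketitle

\section{Introduction}

If a locally compact group $G$ acts properly on a locally compact space $X$, then $C_0(G\backslash X)$ is Morita equivalent to an ideal of $C_0(X)\rtimes_\red G$. Rieffel \cite{Rieffel} took this as the model for \emph{generalized fixed point algebras} of noncommutative dynamical systems. For Abelian groups, Exel \cite{Exel} isolated the condition under which the construction works, and called it \emph{relative continuity}.

Meyer \cite{Meyer} formulated the theory for an arbitrary group and an equivariant Hilbert module $\E$ over a $G$-$C^*$-algebra $B$. A square-integrable vector $\xi\in\E$ gives an operator $\kket{\xi}\colon L^2(G,B)\to\E$, and a set $\R$ of such vectors is relatively continuous if $\kket{\xi}^*\kket{\eta}\in B\rtimes_\red G$ for all $\xi,\eta\in\R$. The operators $\kket{\xi}$ then generate a Hilbert $B\rtimes_\red G$-module $\F(\E,\R)$, whose compact operators form the generalized fixed point algebra. Meyer proved that every Hilbert module over the crossed product is obtained in this way, and that $\F(\E,\R)$ determines $\R$ if $\R$ is suitably complete.

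Building on the square-integrable coactions of \cite{BM}, Buss \cite{Buss} extended this correspondence to every locally compact quantum group $\G$. Completeness now involves a convolution algebra $L^1_0(\G)\sbe L^1(\G)$, defined through the modular element $\delta$, and it has to be strengthened to \emph{slice-completeness}. The main results are \cite[Theorems~7.3 and~8.7]{Buss}; they are Theorems~\ref{thm:main} and~\ref{thm:cat} below. Their proof in \cite{Buss}, the only one we know of, has three technical parts. The action of $L^1_0(\G)$ on square-integrable vectors is constructed on a dense subspace, from an operator-valued version of a formula of Vaes, and is then extended by continuity. Square-integrable vectors are produced from the Tomita algebra of the dual Haar weight. Finally, $\R$ is recovered from $\F(\E,\R)$ by an approximation that uses the Tomita algebra of the Haar weight and a core for $\dhalf$.

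\subsection{The present proof}
We replace these three parts by two observations.

The first is that the GNS map $\La$ of the left Haar weight is best handled through its adjoint $\mu\mapsto\hat\mu$, a densely defined map from $L^1(\G)$ to $L^2(\G)$. A vector $\xi$ is square-integrable with $\kket{\xi}=T$ \emph{if and only if}
\[
T(b\otimes\hat\mu)=(\mu*\xi)b\qquad\text{for all }b\text{ and }\mu
\]
(Proposition~\ref{prop:criterion}). The action of $L^1_0(\G)$ is then just associativity of convolution. The square-integrable vectors we need come from computing $\widehat{\mu*\omega}$ in two ways.

The second is that $L^1_0(\G)=L^1(\G)\,r$ for one bounded function $r$ of $\delta$, which can be chosen to preserve the domain of $\mu\mapsto\hat\mu$. Thus the only approximation of functionals left in the proof takes place in $L^1(\G)$ itself, and it is supplied by the Hahn--Banach Theorem.

Several ingredients are due to others. The map $\mu\mapsto\hat\mu$ is the one Kustermans and Vaes use to construct the dual weight \cite{KV,KVvN}, and the duality in Lemma~\ref{lem:duality} is known; compare \cite[Section~3]{Caspers}. For Hilbert spaces, our criterion is a form of the bounded vectors of Combes; see \cite[Section~3]{BM}. Equation~\eqref{eq:Vaes} is the scalar formula of Vaes \cite[Proposition~1.9.13]{VaesThesis}, for which we include a proof. The last step, smoothing a vector and then appealing to completeness, is that of Meyer and Buss, and Section~\ref{sec:functor} follows \cite[Section~5]{Meyer}. No result of \cite{Buss} is used. As there, we assume neither regularity nor co-amenability of $\G$, and coactions need not be injective.

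One convention must be corrected. We define $L^1_0(\G)$ by boundedness of $x\mapsto\omega(\dhalf x)$, whereas \cite{Buss} has $x\mapsto\omega(x\dhalf)$. The two conditions agree when $\delta$ is central, in particular for groups, for their duals and for unimodular quantum groups. In general it is the first that gives the action on square-integrable vectors on which \cite{Buss} relies. With the second, the theorem is false, as Example~\ref{ex:side} shows. All references to \cite{Buss} are to its arXiv version.

\section{Preliminaries and notational conventions}

Inner products are linear in the second variable. Let $(\G,\Delta)$ be a reduced locally compact quantum group with left and right Haar weights $\f$ and $\psi$, acting on the GNS space $H=L^2(\G)$ of $\f$. The comultiplication and the weights extend normally to $M=\G''$, compatibly with their strict extensions to $\M(\G)$. We denote the GNS maps by $\La\colon\N_\f\to H$ and $\Gamma\colon\N_\psi\to H$, where $\N_\f=\{x\in M:\f(x^*x)<\infty\}$ and likewise for $\psi$. The modular group and conjugation of $\f$ are $\sigma$ and $J$. For $\omega,\mu\in L^1(\G)=M_*$ and $a,x\in M$ we put
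\[
\omega*\mu=(\omega\otimes\mu)\Delta,\quad (\omega a)(x)=\omega(ax),\quad (a\omega)(x)=\omega(xa),\quad \bar\omega(x)=\overline{\omega(x^*)}.
\]
We use the following standard facts from \cite{KV,KVvN}.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} The map $\La$ is injective and has dense range. Its graph is closed for the $\sigma$-weak topology of $M$ and the weak topology of $H$.
\item\label{Q2} The regular corepresentations $W$ and $V$ satisfy
\[
\La\bigl((\omega\otimes\id)\Delta(x)\bigr)=(\omega\otimes\id)(W^*)\La(x),\qquad
\Gamma\bigl((\id\otimes\omega)\Delta(y)\bigr)=(\id\otimes\omega)(V)\Gamma(y)
\]
for $x\in\N_\f$, $y\in\N_\psi$ and $\omega\in L^1(\G)$. We write $\lambda(\omega)=(\omega\otimes\id)(W)$. The operators $(\id\otimes\omega)(V^*)$ are dense in $\Gc$, the $C^*$-commutant of the dual.
\item\label{Q3} The modular element $\delta$ is strictly positive and affiliated with $\G$. It satisfies $\Delta(\delta)=\delta\otimes\delta$ and $\sigma_t(\delta)=\nu^t\delta$ for a constant $\nu>0$. The elements $x\in M$ that extend $y\dhalf$ for some $y\in\N_\psi$ form a core for $\La$, and $\La(x)=\Gamma(y)$ for them. (This expresses $\psi=\f_\delta$; see \cite[Sections~1 and~3]{VaesRN}.)
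\item\label{Q4} If $a\in M$ and $t\mapsto\sigma_t(a)$ extends analytically to an open strip containing $\{|\operatorname{Im}z|\le1/2\}$, then $\La(xa)=J\sigma_{i/2}(a)^*J\La(x)$ for all $x\in\N_\f$.
\end{enumerate}
Here and below, a formula for $\La(z)$ or $\kket{z}$ includes the assertion that $z$ lies in the relevant domain.

Let $B$ be a $C^*$-algebra. A positive $Y\in\M(B\otimes\G)$ belongs to $\dom(\id\otimes\f)$ if the increasing net $(\id\otimes\omega)(Y)$ converges strictly, and the limit is $(\id\otimes\f)(Y)$. The index $\omega$ runs through the functionals $t\omega'$ with $0\le\omega'\le\f$ and $0<t<1$. The map $\id\otimes\La$ is defined on those $X$ with $X^*X\in\dom(\id\otimes\f)$, takes values in $\Ls(B,B\otimes H)$, and sends $1\otimes y$ to $1\otimes\La(y)$. We need the following properties; see \cite[Section~3]{KVweight}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A positive $Y$ lies in $\dom(\id\otimes\f)$, with value $a\in\M(B)$, if and only if $\f\bigl((f\otimes\id)(Y)\bigr)=f(a)$ for all states $f$ of $B$.
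\item\label{S2} For $X,X'\in\dom(\id\otimes\La)$, $Z\in\M(B\otimes\G)$ and $f\in B^*$,
\begin{align*}
(\id\otimes\La)(X)^*(\id\otimes\La)(X')&=(\id\otimes\f)(X^*X'),\\
(\id\otimes\La)(ZX)&=Z\,(\id\otimes\La)(X),\\
\La\bigl((f\otimes\id)(X)\bigr)&=(f\otimes\id)\bigl((\id\otimes\La)(X)\bigr).
\end{align*}
\end{enumerate}
(For the last formula, $(f\otimes\id)(X)\in\N_\f$ by \ref{S1} and the Cauchy--Schwarz inequality, and the vector is identified by taking $X'=1\otimes y$ in the first.)

From now on $B$ carries a coaction $\co_B$ of $\G$ with $\cspn\co_B(B)(1\otimes\G)=B\otimes\G$. The reduced crossed product is the nondegenerate $C^*$-subalgebra
\[
A=B\rtimes_\red\Gc=\cspn\co_B(B)(1\otimes\Gc)=\cspn(1\otimes\Gc)\co_B(B)\sbe\Ls(B\otimes H).
\]
Both $\co_B(B)$ and $1\otimes\Gc$ are nondegenerate subalgebras of $\M(A)$.

A \emph{Hilbert $B,\G$-module} \cite{BS} is a Hilbert $B$-module $\E$ with a coassociative linear map $\co_\E\colon\E\to\Ls(B\otimes\G,\E\otimes\G)$ such that
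\[
\co_\E(\xi b)=\co_\E(\xi)\co_B(b),\quad \co_\E(\xi)^*\co_\E(\eta)=\co_B(\braket{\xi}{\eta}),\quad\cspn\co_\E(\E)(B\otimes\G)=\E\otimes\G.
\]
The coaction extends to $\M(\E)=\Ls(B,\E)$, which becomes a Banach $L^1(\G)$-module under $\omega*\xi=(\id\otimes\omega)\co_\E(\xi)$. Continuity of $\co_B$ gives $\cspn\co_\E(\E)(1\otimes\G)=\E\otimes\G$, and slicing this yields
\begin{equation}\label{eq:nondeg}
\cspn\bigl(L^1(\G)*\E\bigr)=\E.
\end{equation}
We write $\Ls^\G(\E,\E')$ for the adjointable operators $S$ with $\co_{\E'}(S\xi)=(S\otimes1)\co_\E(\xi)$. They commute with the actions of $L^1(\G)$, and their adjoints are again equivariant.

The module $B\otimes H$ carries the coaction $b\otimes v\mapsto\bigl(1\otimes\Sigma W(1\otimes v)\bigr)\co_B(b)$, where $\Sigma$ is the flip. Hence the multiplier $1\otimes v\colon b\mapsto b\otimes v$ satisfies
\begin{equation}\label{eq:regular}
\omega*(1\otimes v)=1\otimes\lambda(\omega)v.
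\end{equation}

An element $\xi\in\M(\E)$ is \emph{square-integrable} if
\[
\bbra{\xi}\eta=(\id\otimes\La)\bigl(\co_\E(\xi)^*(\eta\otimes1)\bigr)
\]
is defined for all $\eta\in\E$. In that case $\bbra{\xi}$ is an adjointable operator $\E\to B\otimes H$ \cite[Lemma~5.17]{BM}. We put $\kket{\xi}=\bbra{\xi}^*$ and $\bbraket{\xi}{\eta}=\bbra{\xi}\circ\kket{\eta}$. The square-integrable elements of $\E$ form a space $\E_\si$, normed by $\|\xi\|_\si=\|\xi\|+\|\kket{\xi}\|$.

\section{Square-integrable elements and convolution}

Let $L^1_0(\G)$ consist of those $\omega\in L^1(\G)$ for which some $\omega\dhalf\in L^1(\G)$ satisfies $(\omega\dhalf)(x)=\omega(\dhalf x)$ whenever $x$ and $\dhalf x$ belong to $\M(\G)$. Fix an integer $k\ge\max\{1,|\log\nu|\}$ and set
\[
r=(1+\delta^{1/(2k)})^{-k},\qquad s=\dhalf r=(1+\delta^{-1/(2k)})^{-k}.
\]
These are commuting, injective, positive contractions in $\M(\G)$, and $r+s\ge2^{-k}$. In particular, the range of $r$ is the domain of $\dhalf$.

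\begin{lemma}\label{lem:r}
We have $L^1_0(\G)=L^1(\G)\,r$, and this space is dense in $L^1(\G)$. The contractive map
\[
\rho\colon L^1(\G)\to\Gc,\qquad\rho(\theta)=(\id\otimes\theta s)(V^*),
\]
has dense range.
\end{lemma}
\begin{proof}
Clearly $\theta r\in L^1_0(\G)$, with $(\theta r)\dhalf=\theta s$. Conversely, let $\omega\in L^1_0(\G)$. Testing on $x\in r\G$ gives $(\omega\dhalf)r=\omega s$, so $\theta=(\omega+\omega\dhalf)(r+s)^{-1}$ satisfies $\theta r=\omega$. Since $r$ and $s$ are injective, no non-zero element of $M$ annihilates $L^1(\G)r$ or $L^1(\G)s$. Both spaces are therefore dense, and \ref{Q2} gives the last claim.
\end{proof}

Let $\D$ be the space of all $\mu\in L^1(\G)$ for which there is a (necessarily unique) vector $\hat\mu\in H$ with
\[
\mu(x^*)=\braket{\La(x)}{\hat\mu}\qquad\text{for all }x\in\N_\f.
\]
It suffices to check this on a core for $\La$.

\begin{lemma}\label{lem:duality}
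Let $x\in M$ and $w\in H$. Then $x\in\N_\f$ and $\La(x)=w$ if and only if $\mu(x^*)=\braket{w}{\hat\mu}$ for all $\mu\in\D$. Moreover, $\D$ is dense in $L^1(\G)$, and the vectors $\hat\mu$ are dense in $H$.
\end{lemma}
\begin{proof}
For the topologies in \ref{Q1}, the continuous conjugate-linear functionals on $M\times H$ are the maps $(x,w)\mapsto\mu(x^*)-\braket{w}{v}$. Those vanishing on the graph of $\La$ are given by the pairs $(\mu,\hat\mu)$. The first claim is thus the Hahn--Banach Theorem. Taking $w=0$ and using that $\La$ is injective gives the density of $\D$. Taking $x=0$ gives the density of the vectors $\hat\mu$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\mu\in\D$ and $\theta\in L^1(\G)$. Then $\mu r$, $\theta*\mu$ and $\mu*(\theta r)$ belong to $\D$, and
\[
\widehat{\theta*\mu}=\lambda(\theta)\hat\mu,\qquad\widehat{\mu*(\theta r)}=\rho(\theta)\hat\mu.
\]
\end{lemma}
\begin{proof}
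We have $\sigma_t(r)=(1+\nu^{t/(2k)}\delta^{1/(2k)})^{-k}$. By the choice of $k$, the number $\nu^{z/(2k)}$ has positive real part for $|\operatorname{Im}z|<\pi$, so this formula is analytic on that strip. For $x\in\N_\f$, \ref{Q4} and \ref{Q2} now give
\begin{align*}
(\mu r)(x^*)&=\mu\bigl((xr)^*\bigr)=\braket{\La(x)}{J\sigma_{i/2}(r)J\hat\mu},\\
(\theta*\mu)(x^*)&=\mu\bigl(((\bar\theta\otimes\id)\Delta(x))^*\bigr)=\braket{\La(x)}{\lambda(\theta)\hat\mu}.
\end{align*}

For the third functional, take $x$ in the core of \ref{Q3}, so that $xr=ys$ with $y\in\N_\psi$. Applying $\Delta$ shows that $\Delta(x)$ extends $\Delta(y)(\delta\otimes\delta)^{1/2}$, whence $\Delta(x)(r\otimes r)=\Delta(y)(s\otimes s)$. Slicing with $\bar\theta$, we find $x'r=y's$ for
\[
x'=(\id\otimes r\bar\theta)\Delta(x),\qquad y'=(\id\otimes s\bar\theta)\Delta(y)\in\N_\psi.
\]
So $x'$ also lies in the core, and
\begin{equation}\label{eq:Vaes}
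\La(x')=\Gamma(y')=(\id\otimes s\bar\theta)(V)\Gamma(y)=\rho(\theta)^*\La(x).
\end{equation}
Therefore $\bigl(\mu*(\theta r)\bigr)(x^*)=\mu(x'^*)=\braket{\La(x)}{\rho(\theta)\hat\mu}$.
\end{proof}

We come to the criterion on which the proof rests.

\begin{proposition}\label{prop:criterion}
Let $\E$ be a Hilbert $B,\G$-module, $\xi\in\M(\E)$ and $T\in\Ls(B\otimes H,\E)$. Then $\xi$ is square-integrable with $\kket{\xi}=T$ if and only if
\begin{equation}\label{eq:criterion}
T\circ(1\otimes\hat\mu)=\mu*\xi\qquad\text{for all }\mu\in\D.
\end{equation}
\end{proposition}
\begin{proof}
For $\eta\in\E$ put $X=\co_\E(\xi)^*(\eta\otimes1)$ and $\zeta=T^*\eta$. For $f\in B^*$ put $X_f=(f\otimes\id)(X)\in M$ and $\zeta_f=(f\otimes\id)(\zeta)\in H$. Composing \eqref{eq:criterion} with $\bra{\eta}$ and applying $\bar f$ turns it into $\braket{\zeta_f}{\hat\mu}=\mu(X_f^*)$. By Lemma~\ref{lem:duality}, \eqref{eq:criterion} is therefore equivalent to
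\begin{equation}\label{eq:scalar}
X_f\in\N_\f\quad\text{and}\quad\La(X_f)=\zeta_f\qquad\text{for all }\eta\text{ and }f.
\end{equation}
If $\kket{\xi}=T$, then $(\id\otimes\La)(X)=\zeta$, and \eqref{eq:scalar} holds by \ref{S2}.

Conversely, assume \eqref{eq:scalar}. Given a state $f$, take its GNS representation $\pi$, the cyclic vector $w$ and an orthonormal basis $(e_i)$, and put $f_i=\braket{e_i}{\pi(\cdot)w}$. Then $(f\otimes\id)(X^*X)=\sum_iX_{f_i}^*X_{f_i}$ strongly. Since $\f$ is normal,
\[
\f\bigl((f\otimes\id)(X^*X)\bigr)=\sum_i\|\zeta_{f_i}\|^2=f(\braket{\zeta}{\zeta}).
\]
So $X\in\dom(\id\otimes\La)$ by \ref{S1}. By \ref{S2} and \eqref{eq:scalar}, $(\id\otimes\La)(X)$ has the same slices as $\zeta$. Thus $\bbra{\xi}\eta=T^*\eta$.
\end{proof}

\begin{corollary}\label{cor:rules}
Let $\xi\in\M(\E)$ be square-integrable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $b\in B$, $S\in\Ls^\G(\E,\E')$ and $\theta\in L^1(\G)$,
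\[
\kket{\xi b}=\kket{\xi}\co_B(b),\qquad\kket{S\xi}=S\kket{\xi},\qquad\kket{(\theta r)*\xi}=\kket{\xi}\bigl(1\otimes\rho(\theta)\bigr).
\]
\item The operator $\kket{\xi}$ is equivariant.
\item The space $\R_0=\spn\{b\otimes\widehat{\mu r}:b\in B,\ \mu\in\D\}$ lies in $(B\otimes H)_\si$, and $\kket{\R_0}$ is a dense subspace of $A$. In particular, $A\sbe\Ls^\G(B\otimes H)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $T=\kket{\xi}$ and let $\mu\in\D$.

(i) The first formula is the module property in \ref{S2}. The other two follow from Proposition~\ref{prop:criterion}, because $ST(1\otimes\hat\mu)=S(\mu*\xi)=\mu*(S\xi)$ and
\[
T\bigl(1\otimes\rho(\theta)\hat\mu\bigr)=\bigl(\mu*(\theta r)\bigr)*\xi=\mu*\bigl((\theta r)*\xi\bigr).
\]

(ii) Let $u=1\otimes\hat\mu$. By \eqref{eq:regular} and Lemma~\ref{lem:conv}, $T(\theta*u)=(\theta*\mu)*\xi=\theta*(Tu)$ for all $\theta\in L^1(\G)$. Hence $(T\otimes1)\co_{B\otimes H}(u)=\co_\E(Tu)$. Multiplying by $\co_B(b)$ gives equivariance on the vectors $b\otimes\hat\mu$, which span a dense subspace.

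(iii) For $\omega\in\D$, the two formulas of Lemma~\ref{lem:conv} compute the same vector:
\[
\lambda(\omega)\,\widehat{\mu r}=\widehat{\omega*(\mu r)}=\rho(\mu)\hat\omega.
\]
By \eqref{eq:regular} and Proposition~\ref{prop:criterion}, this says that $\kket{1\otimes\widehat{\mu r}}=1\otimes\rho(\mu)$. So $\kket{b\otimes\widehat{\mu r}}=(1\otimes\rho(\mu))\co_B(b)$ by (i). These operators are equivariant by (ii), and they span a dense subspace of $A$ by Lemmas~\ref{lem:r} and~\ref{lem:duality}.
\end{proof}

\section{Continuous square-integrability}

We recall the definitions of \cite{Buss}. Fix a Hilbert $B,\G$-module $\E$.

\begin{definition}
A subset $\R\sbe\E_\si$ is \emph{relatively continuous} if $\bbraket{\R}{\R}\sbe A$. We then put $\F(\E,\R)=\cspn\kket{\R}A$.

A subspace $\R\sbe\E_\si$ is \emph{complete} if it is $\|\cdot\|_\si$-closed, $\R B\sbe\R$ and $L^1_0(\G)*\R\sbe\R$. It is \emph{slice-complete}, or \emph{s-complete}, if it also contains every $\xi\in\E_\si$ such that $\bbraket{\xi}{\xi}\in A$ and $L^1_0(\G)*\xi\sbe\R$.

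A \emph{concrete Hilbert $A$-module} is a closed subspace $\F\sbe\Ls^\G(B\otimes H,\E)$ with $\F A\sbe\F$ and $\F^*\F\sbe A$. It is \emph{essential} if $\cspn\F(B\otimes H)=\E$. We put $\R_\F=\{\xi\in\E_\si:\kket{\xi}\in\F\}$.
\end{definition}

If $T\in\Ls(B\otimes H,\E)$ and $(e_i)$ is an approximate unit of $A$ or of $1\otimes\Gc$, then
\begin{equation}\label{eq:unit}
T^*T\in A\quad\Longrightarrow\quad\|T-Te_i\|^2\le\|T^*T(1-e_i)\|\to0.
\end{equation}
In particular, a concrete Hilbert $A$-module satisfies $\F=\cspn\F A$, and hence $\F\M(A)\sbe\F$.

\begin{theorem}\label{thm:main}
The maps $\R\mapsto\F(\E,\R)$ and $\F\mapsto\R_\F$ are mutually inverse bijections between the s-complete, relatively continuous subspaces of $\E$ and the concrete Hilbert $A$-modules in $\Ls^\G(B\otimes H,\E)$. Under this correspondence, $\F$ is the closure of $\kket{\R}$, and $\F$ is essential if and only if $\R$ is dense in $\E$.
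\end{theorem}
\begin{proof}
Let $\F$ be a concrete Hilbert $A$-module. Then $\R_\F$ is relatively continuous and closed in $\E_\si$. It is complete by Corollary~\ref{cor:rules}(i), Lemma~\ref{lem:r} and the inclusion $\F\M(A)\sbe\F$. Suppose that $\bbraket{\xi}{\xi}\in A$ and $L^1_0(\G)*\xi\sbe\R_\F$. Then $\kket{\xi}(1\otimes\Gc)\sbe\F$ because $\rho$ has dense range, so $\kket{\xi}\in\F$ by \eqref{eq:unit}. Thus $\R_\F$ is s-complete. For $x\in\F$ and $\zeta\in\R_0$ we have $\kket{x\zeta}=x\kket{\zeta}\in\F$, so $x\zeta\in\R_\F$. Since $\kket{\R_0}$ is dense in $A$, the space $\kket{\R_\F}$ is dense in $\cspn\F A=\F$. Consequently $\F(\E,\R_\F)=\F$.

Now let $\R$ be s-complete and relatively continuous. By Corollary~\ref{cor:rules}(ii) and~(iii), $\F=\F(\E,\R)$ is a concrete Hilbert $A$-module, and $\R\sbe\R_\F$ by \eqref{eq:unit}. The closure of $\kket{\R}$ is stable under right multiplication by $\co_B(B)$ and by $1\otimes\rho(L^1(\G))$, hence by $A$. It therefore equals $\F$.

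To prove $\R_\F\sbe\R$, we use two estimates, valid for $\eta\in\E_\si$, $\mu\in\D$ and $\theta\in L^1(\G)$ by \eqref{eq:criterion} and Corollary~\ref{cor:rules}(i):
\[
\|(\mu r)*\eta\|_\si\le\bigl(\|\widehat{\mu r}\|+\|\mu\|\bigr)\|\kket{\eta}\|,\qquad
\|(\theta r)*\eta\|_\si\le\|\theta\|\,\|\eta\|_\si.
\]
Given $\xi\in\R_\F$, choose $\xi_n\in\R$ with $\kket{\xi_n}\to\kket{\xi}$. By the first estimate, $(\mu r)*\xi$ is the $\|\cdot\|_\si$-limit of $(\mu r)*\xi_n\in\R$, so it lies in $\R$. By the second estimate and the density of $\D$, we get $(\theta r)*\xi\in\R$ for every $\theta$. This means $L^1_0(\G)*\xi\sbe\R$, and s-completeness gives $\xi\in\R$.

Finally, \eqref{eq:criterion} and Lemma~\ref{lem:duality} show that
\[
\cspn\F(B\otimes H)=\cspn\kket{\R}(B\otimes H)=\cspn(\D*\R)B=\cspn\bigl(L^1(\G)*\R\bigr)B.
\]
The right-hand side lies in the norm closure of $\R$ because $L^1_0(\G)$ is dense in $L^1(\G)$. So $\R$ is dense if $\F$ is essential. If $\R$ is dense, the right-hand side is $\E$ by \eqref{eq:nondeg}.
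\end{proof}

\begin{remark}\label{rem:completion}
For any relatively continuous subset $\R$, the space $\R'=\R_{\F(\E,\R)}$ is the \emph{s-completion} of $\R$, that is, the smallest s-complete subspace containing it. Indeed, if $\R''\supseteq\R$ is s-complete, then so is $\R'\cap\R''$. This intersection generates the same module as $\R'$, so it equals $\R'$ by the theorem. In particular, $\R_\F$ is the s-completion of $\F(\R_0)$. The same holds with $\R_0$ replaced by any subset of $(B\otimes H)_\si$ whose kets span a dense subspace of $A$.
\end{remark}

\section{Functoriality and naturality}\label{sec:functor}

An \emph{s-continuously square-integrable} Hilbert $B,\G$-module is a pair $(\E,\R)$ in which $\R\sbe\E$ is dense, s-complete and relatively continuous. The morphisms $(\E_1,\R_1)\to(\E_2,\R_2)$ are the \emph{$\R$-continuous} operators: those $S\in\Ls^\G(\E_1,\E_2)$ with $S\R_1\sbe\R_2$ and $S^*\R_2\sbe\R_1$. For $\F=\F(\E,\R)$, with inner product $\braket{x}{y}=x^*y$, the \emph{generalized fixed point algebra} and the associated ideal of $A$ are
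\[
\Fix(\E,\R)=\cspn\F\F^*,\qquad\I(\E,\R)=\cspn\F^*\F.
\]

For an abstract Hilbert $A$-module $\F$, let $\E_\F=\F\otimes_A(B\otimes H)$ and define $T_x\colon B\otimes H\to\E_\F$ by $T_x\zeta=x\otimes\zeta$. The operator $T_x^*T_y=\braket{x}{y}\in A$ is equivariant. Hence the formula $\co_{\E_\F}(T_x\zeta)=(T_x\otimes1)\co_{B\otimes H}(\zeta)$ is compatible with inner products and defines a map on $\E_\F$, which inherits the axioms of a coaction from $B\otimes H$. The map $x\mapsto T_x$ identifies $\F$ with an essential concrete Hilbert $A$-module. By Theorem~\ref{thm:main}, it determines an s-continuously square-integrable module $(\E_\F,\R_\F)$.

\begin{theorem}\label{thm:cat}
The assignments $(\E,\R)\mapsto\F(\E,\R)$ and $\F\mapsto(\E_\F,\R_\F)$ form an equivalence between the category of s-continuously square-integrable Hilbert $B,\G$-modules and the category of Hilbert $A$-modules with adjointable operators.

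For $\F=\F(\E,\R)$ there is a canonical injective, strictly continuous $*$-homomorphism $\Phi\colon\Ls(\F)\to\Ls^\G(\E)$. Its range consists of the $\R$-continuous operators, and $\Phi(\K(\F))=\Fix(\E,\R)$. Moreover,
\[
\Fix(\E,\R)=\cspn\bigl\{(\id\otimes\f)\bigl(\co_\E(\xi)\co_\E(\eta)^*\bigr):\xi,\eta\in\R\bigr\},
\]
and $\F$ is a Morita equivalence between this algebra and $\I(\E,\R)=\cspn\bbraket{\R}{\R}$.
\end{theorem}
\begin{proof}
Write $\F_j=\F(\E_j,\R_j)$. Theorem~\ref{thm:main} and the rule $\kket{S\xi}=S\kket{\xi}$ give, for equivariant $S$,
\begin{equation}\label{eq:morph}
S\R_1\sbe\R_2\iff S\F_1\sbe\F_2.
\end{equation}
So a morphism $S$ induces an adjointable map $S_\sharp\colon x\mapsto Sx$. Conversely, an adjointable map $t$ of Hilbert $A$-modules satisfies $(t\otimes1)T_x=T_{tx}$. Hence $t\otimes1$ is equivariant, and it is a morphism by \eqref{eq:morph} applied to it and to its adjoint. This defines the two functors. The last identity also shows that the unitary $\F\to\F(\E_\F,\R_\F)$, $x\mapsto T_x$, is natural.

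For $\F=\F(\E,\R)$, define $U\colon\E_\F\to\E$ by $U(x\otimes\zeta)=x\zeta$. It preserves inner products and is onto because $\F$ is essential. Since $UT_x=x$, it is equivariant, and it is an isomorphism of pairs by \eqref{eq:morph}. It is natural because $SU_1=U_2(S_\sharp\otimes1)$. This proves the equivalence.

It follows that $\Phi(t)=U(t\otimes1)U^*$ is a $*$-isomorphism of $\Ls(\F)$ onto the algebra of $\R$-continuous operators. It sends $\ket{x}\bra{y}$ to $xy^*$, so it maps $\K(\F)$ onto $\Fix(\E,\R)$. As $\F\F^*\F$ spans a dense subspace of the essential module $\F$, the restriction of $\Phi$ to $\K(\F)$ is nondegenerate. Hence $\Phi$ is strictly continuous. Every Hilbert module is a Morita equivalence between its compact operators and the ideal spanned by its inner products. Since $\kket{\R}$ is dense in $\F$, these algebras are $\cspn\kket{\R}\bbra{\R}$ and $\cspn\bbraket{\R}{\R}$.

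It remains to see that $\kket{\xi}\bbra{\eta}=(\id\otimes\f)(\co_\E(\xi)\co_\E(\eta)^*)$, and by polarization we may take $\eta=\xi$. Put $a=\kket{\xi}\bbra{\xi}$ and $a_\omega=(\id\otimes\omega)(\co_\E(\xi)\co_\E(\xi)^*)$, with $\omega$ as in the definition of $\id\otimes\f$. For $\zeta\in\E$, the net $\braket{\zeta}{a_\omega\zeta}$ increases strictly to $\braket{\zeta}{a\zeta}$ by \ref{S2}. The convergence is in norm because $\E=\E B$. Thus $0\le a_\omega\le a$ and $\|(a-a_\omega)\zeta\|^2\le\|a\|\,\|\braket{\zeta}{(a-a_\omega)\zeta}\|\to0$. So $a_\omega\to a$ strictly in $\M(\K(\E))$.
\end{proof}

We end with the example announced in the introduction. Nothing above depends on it.

\begin{example}\label{ex:side}
Let $L'$ be the Banach space of those $\omega\in L^1(\G)$ for which $\dhalf\omega=\omega(\,\cdot\,\dhalf)$ belongs to $L^1(\G)$, with norm $\|\omega\|+\|\dhalf\omega\|$. We show that Theorem~\ref{thm:main} fails if $L'$ replaces $L^1_0(\G)$.

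Let $\G$ be the discrete dual of $SU_q(2)$, $0<q<1$ (see \cite{PW,Wor}), and take $B=\C$, $\E=H$ and $\F=\Gc$. The counit $\epsilon$ belongs to $\D$, and $e=\hat\epsilon$ satisfies $\mu*e=\hat\mu$. So $\kket{e}=1$ and $e\in\R_\F$. If $\R_\F$ were invariant under $L'$, then $\omega\mapsto\kket{\omega*e}$ would be bounded on $L'$, since its graph is closed by \eqref{eq:criterion}.

On the $2\times2$ block of $M$ we have $\dhalf=\operatorname{diag}(q^{-1},q)$. Put $\omega_j(x)=x_{1j}$ for $j=1,2$, using this block. Then
\[
\omega_j\dhalf=q^{-1}\omega_j,\qquad\dhalf\omega_1=q^{-1}\omega_1,\qquad\dhalf\omega_2=q\,\omega_2.
\]
By Corollary~\ref{cor:rules}(i), convolution by $\omega_j$ multiplies kets on the right by $q^{-1}c_j$, where $c_j=(\id\otimes\omega_j)(V^*)$. The elements $c_1$ and $c_2$ are a diagonal and an off-diagonal entry of the fundamental unitary of $SU_q(2)$ or of its adjoint. In the standard representation on $\ell^2(\mathbb N)$, the operator $c_1$ is the shift with weights $(1-q^{2m})^{1/2}$, $m\ge1$, or its adjoint. The operator $c_2$ is diagonal, with first entry of modulus at least $q$. Hence one of $c_1^nc_2^n$ and $c_2^nc_1^n$ has norm at least $\kappa q^n$, where $\kappa=\prod_{m\ge1}(1-q^{2m})^{1/2}>0$. Let $\omega$ be the convolution of $\omega_1^{*n}$ and $\omega_2^{*n}$ in the corresponding order. Then $\|\omega\|\le1$ and $\dhalf\omega=\omega$, while $\|\kket{\omega*e}\|\ge\kappa q^{-n}$. As $n$ is arbitrary, $\R_\F$ is not invariant under $L'$.
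\end{example}

\end{document}
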